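\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}{PROPOSITION}[section]
\newtheorem{remark}{REMARK}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\Z}{\mathbb{Z}^d}
\newcommand{\e}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE\bf Homogenization of Stokes System\\[2mm] by Folding onto the Unit Cell}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the homogenization theorem for the Stokes system with a bounded measurable periodic viscosity. The velocity gradient and the pressure are multiplied by a cut-off function and summed over all periodicity cells. The resulting periodic fields solve the cell problem up to an error of order $\e$, and their mean values give the effective constitutive law. The passage to the limit uses only weak compactness in $L^2$. It needs no oscillating test functions, compact embedding, two-scale compactness theorem or spectral analysis. The same proof covers incompressible elasticity.
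\end{abstract}

\section{Introduction and Main Result}\label{sec1}

On large scales, a fine periodic mixture of viscous incompressible fluids in slow motion behaves like a single fluid with an effective viscosity. This note gives an elementary proof of that classical fact. We treat the Stokes system first, and then its variant with a symmetrized gradient, which describes incompressible elastic composites.

Let $\T=\R/\Z$, and let $\mu\in L^\infty(\T)$ satisfy $\mu\ge\mu_0>0$ a.e. For $0<\e\le1$ put $\mu^\e(x)=\mu(x/\e)$. Given a bounded connected Lipschitz domain $\Omega\subset\R$ and a force $f\in L^2(\Omega)^d$, the velocity $u^\e$ and the pressure $p^\e$ solve
\begin{equation}\label{stokes}
\left.\begin{aligned}
-\nabla\cdot(\mu^\e\nabla u^\e)+\nabla p^\e&=f&&\text{in }\Omega,\\
\nabla\cdot u^\e&=0&&\text{in }\Omega,\\
u^\e&=0&&\text{on }\partial\Omega.
\end{aligned}\right\}
\end{equation}
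Repeated indices are summed. We write $(\nabla u)_{k\alpha}=\partial_\alpha u_k$ and, for a matrix field $S$, $(\nabla\cdot S)_k=\partial_\alpha S_{k\alpha}$. The mean value over $\T$ is denoted by $\av{\cdot}$, and $L^2_0(\Omega)$ is the space of $L^2$ functions with zero integral.

The Lax--Milgram lemma gives a unique velocity in $V=\{w\in H^1_0(\Omega)^d:\nabla\cdot w=0\}$, bounded independently of $\e$. The pressure comes from the following standard result \cite[Chapter I, \S2]{GR}: if $F\in H^{-1}(\Omega)^d$ vanishes on $V$, then $F=\nabla p$ for a unique $p\in L^2_0(\Omega)$, and $\|p\|_{L^2}\le C_\Omega\|F\|_{H^{-1}}$. Taking $F=f+\nabla\cdot(\mu^\e\nabla u^\e)$, we obtain
\begin{equation}\label{bound}
\|u^\e\|_{H^1_0(\Omega)}+\|p^\e\|_{L^2(\Omega)}\le C\|f\|_{L^2(\Omega)},
\end{equation}
with $C$ independent of $\e$.

To define the effective viscosity, let $W=\{w\in H^1(\T)^d:\nabla\cdot w=0,\ \av{w}=0\}$. By Lax--Milgram, each $d\times d$ matrix $M$ determines a unique $\chi_M\in W$, linear in $M$, such that
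\begin{equation}\label{cell}
\av{\mu\,(M+\nabla\chi_M):\nabla\psi}=0\qquad\text{for all }\psi\in W.
\end{equation}
For $M=e_k\otimes e_\alpha$ we write $\chi^k_\alpha$ for $\chi_M$. Then \eqref{cell} is the weak form of the usual cell problem
\[
-\nabla\cdot\big(\mu\nabla(\chi^k_\alpha+y_\alpha e_k)\big)+\nabla\pi^k_\alpha=0,\qquad\nabla\cdot\chi^k_\alpha=0\qquad\text{in }\T.
\]
The \emph{homogenized tensor} is
\begin{equation}\label{tensor}
(A^*)^{kl}_{\alpha\beta}=\av{\mu\,\nabla(\chi^k_\alpha+y_\alpha e_k):\nabla(\chi^l_\beta+y_\beta e_l)},
\end{equation}
and it acts on matrices by $(A^*M)_{l\beta}=(A^*)^{kl}_{\alpha\beta}M_{k\alpha}$.

\begin{theorem}\label{main}
As $\e\to0$, the solutions of \eqref{stokes} satisfy
\[
(u^\e,p^\e)\rightharpoonup(u,p)\qquad\text{weakly in }H^1_0(\Omega)^d\times L^2_0(\Omega),
\]
where $(u,p)$ is the unique solution in that space of
\begin{equation}\label{hom}
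\left.\begin{aligned}
-\frac{\partial}{\partial x_\beta}\Big((A^*)^{kl}_{\alpha\beta}\frac{\partial u_k}{\partial x_\alpha}\Big)+\frac{\partial p}{\partial x_l}&=f_l&&\text{in }\Omega,\quad l=1,\dots,d,\\
\nabla\cdot u&=0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right\}
\end{equation}
Moreover, $\mu^\e\nabla u^\e\rightharpoonup A^*\nabla u$ weakly in $L^2(\Omega)^{d\times d}$.
\end{theorem}

The second model uses the strain $E(u)=\frac12(\nabla u+\nabla^tu)$:
\begin{equation}\label{elast}
-\nabla\cdot(\mu^\e E(u_s^\e))+\nabla p_s^\e=f,\quad\nabla\cdot u_s^\e=0\ \text{ in }\Omega,\qquad u_s^\e=0\ \text{ on }\partial\Omega.
\end{equation}
Its tensor $A_s^*$ is defined by \eqref{cell} and \eqref{tensor}, with $M$ and every gradient replaced by their symmetric parts. Theorem \ref{main} holds for \eqref{elast} with the tensor $A_s^*$ and the flux $\mu^\e E(u_s^\e)$.

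Theorem \ref{main} is well known, and only its proof is at issue here. The difficulty is that $\mu^\e\nabla u^\e$ is a product of two weakly convergent sequences. There are three established ways to overcome it.

The first is the method of oscillating test functions, with its div-curl formulation \cite{MT}. It is applied to \eqref{stokes} in \cite[Chapter I, \S10]{BLP} and, for more general coefficients, in \cite[Section 2]{GS}. One tests the equation against a localized corrector, and the rescaled cell equation, with its pressure, against the localized solution. The two identities are subtracted. The remaining products are handled by Rellich's theorem and the weak convergence of periodic functions to their means.

The second is two-scale convergence \cite{N,A}, or periodic unfolding \cite{CDG}; see \cite{S} for systems of Stokes type. It rests on a compactness theorem that produces limits on $\Omega\times\T$, and on a second theorem that describes the limits of gradients. One then derives a coupled problem in the two variables and decouples it.

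The third is the Bloch wave method \cite{CV}. Allaire, Ghosh and Vanninathan \cite{AGV}, continuing \cite{ACFO}, prove Theorem \ref{main} in this way. They need the directional derivatives, up to second order, of Bloch spectral data that are not smooth at the origin. In return they obtain a spectral interpretation of $A^*$, which we do not discuss.

Our proof adds up the restrictions of the localized solution to all the $\e$-cells, an operation we call \emph{folding}. It turns $\mu^\e$ into the fixed function $\mu$, so the difficult product disappears. It also puts a factor $\e$ in front of the force and of every term created by the cut-off. What is left in the limit is the cell problem. Only one estimate is needed beyond \eqref{bound}, and it is an application of the Cauchy--Schwarz inequality.

The ingredients have clear antecedents. Folding is the periodization of the Poisson summation formula, that is, the Floquet--Bloch transform at zero quasi-momentum. Cutting off before transforming is also the first step in \cite{CV,AGV}. The idea of deriving the cell problem as an equation for a weak limit belongs to two-scale convergence \cite{N,A}, and our limit field is the two-scale limit integrated in $x$ against the cut-off. The closest constructions are the unfolding operator of \cite{CDG} and the kinetic decomposition $g(x)\delta_{\rm per}(y-x/\e)$ of Jabin and Tzavaras \cite{JT}. Integrating either one in $x$ gives the folding of $g$, and \eqref{deriv} below is an integrated form of \cite[Lemma 2.1]{JT}. Other simplifications of two-scale compactness appear in \cite{Wel,AD}. The point of this note is to remove the slow variable \emph{before} passing to the limit. The folded solution is then an ordinary $L^2$ function on the torus which obeys an exact system there, and no theory of limits in two variables is required. We are not aware of an earlier proof arranged in this way.

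Section \ref{sec2} introduces the folding operator. Section \ref{sec3} recovers $A^*$ from any periodic solution of the Stokes equations written in first-order form. Section \ref{sec4} proves Theorem \ref{main} and its analogue for \eqref{elast}.

\section{Folding operator}\label{sec2}

For a compactly supported function or distribution $g$ on $\R$, set
\begin{equation}\label{fold}
(P_\e g)(y)=\e^d\sum_{n\in\Z}g\big(\e(y+n)\big).
\end{equation}
The sum is locally finite and $\Z$-periodic, so it defines a function or distribution on $\T$. Vector and matrix fields are folded entry by entry. Differentiating term by term gives
\begin{equation}\label{deriv}
\partial_\alpha(P_\e g)=\e\,P_\e(\partial_\alpha g).
\end{equation}

\begin{proposition}\label{propfold}
If $g\in L^2(\R)$ vanishes outside $\Omega$ and $0<\e\le1$, then
\[
P_\e(\mu^\e g)=\mu\,P_\e g,\qquad\av{P_\e g}=\int_\Omega g\,dx,\qquad\|P_\e g\|_{L^2(\T)}\le C_\Omega\|g\|_{L^2(\Omega)}.
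\]
\end{proposition}

\begin{proof}
The first identity holds because $\mu^\e(\e(y+n))=\mu(y)$. The second holds for every integrable $g$ vanishing outside $\Omega$, because the cubes $\e(n+[0,1)^d)$ tile $\R$. Finally, enclose $\Omega$ in a coordinate cube of side $L$. For each $y$, at most $(L/\e+1)^d\le(L+1)^d\e^{-d}$ terms of \eqref{fold} are nonzero. The Cauchy--Schwarz inequality gives $|P_\e g|^2\le(L+1)^dP_\e(|g|^2)$, and we take mean values.
\end{proof}

\section{Recovery of the homogenized tensor from periodic fields}\label{sec3}

By linearity, \eqref{tensor} says that $A^*M:N=\av{\mu(M+\nabla\chi_M):(N+\nabla\chi_N)}$ for all matrices $M$ and $N$. The term $\nabla\chi_N$ can be dropped, by \eqref{cell}. Also $\av{\nabla\chi_M}=0$. Hence
\begin{equation}\label{Astar}
A^*M=\av{\mu(M+\nabla\chi_M)},\qquad A^*M:M\ge\mu_0\av{|M+\nabla\chi_M|^2}\ge\mu_0|M|^2.
\end{equation}
In particular, \eqref{hom} has at most one solution in $H^1_0(\Omega)^d\times L^2_0(\Omega)$. Indeed, if $f=0$, testing with $u$ gives $u=0$, and then $\nabla p=0$ gives $p=0$.

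\begin{proposition}\label{propcell}
Suppose that $G\in L^2(\T)^{d\times d}$ and $Q\in L^2(\T)$ satisfy, in the sense of distributions on $\T$,
\begin{equation}\label{firstorder}
\tr G=0,\qquad\partial_\beta G_{k\alpha}-\partial_\alpha G_{k\beta}=0,\qquad-\nabla\cdot(\mu G)+\nabla Q=0.
\end{equation}
Then $\av{\mu G}=A^*\av{G}$.
\end{proposition}

\begin{proof}
Put $M=\av G$. In Fourier series, the second equation reads $n_\beta\widehat G_{k\alpha}(n)=n_\alpha\widehat G_{k\beta}(n)$. Therefore $G=M+\nabla w$, where $w\in H^1(\T)^d$ has mean zero and
\[
\widehat w_k(n)=\frac{n_\beta\widehat G_{k\beta}(n)}{2\pi i|n|^2}\qquad(n\ne0).
\]
The first equation gives $\nabla\cdot w=\tr G-\av{\tr G}=0$, so $w\in W$. The third gives $\av{\mu G:\nabla\psi}=\av{Q\,\nabla\cdot\psi}=0$ for every $\psi\in W$. Thus $w$ solves \eqref{cell}, so $w=\chi_M$, and \eqref{Astar} concludes the proof.
\end{proof}

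\section{Homogenization result}\label{sec4}

We now prove Theorem \ref{main}. By \eqref{bound}, every sequence $\e\to0$ has a subsequence along which
\[
u^\e\rightharpoonup u\ \text{ in }H^1_0(\Omega)^d,\qquad p^\e\rightharpoonup p\ \text{ in }L^2_0(\Omega),\qquad\mu^\e\nabla u^\e\rightharpoonup\sigma\ \text{ in }L^2(\Omega)^{d\times d}.
\]
The limits satisfy $\nabla\cdot u=0$ and $-\nabla\cdot\sigma+\nabla p=f$. It suffices to show that $\sigma=A^*\nabla u$. Then $(u,p)$ solves \eqref{hom}, and uniqueness for \eqref{hom} gives the convergence of the whole family.

\paragraph{Step 1. Localization.}
Fix $v\in C_c^\infty(\Omega)$. Let $g^\e=v\nabla u^\e$ and $q^\e=vp^\e$, extended by zero to $\R$. By \eqref{stokes} and the product rule, we have in $\mathcal D'(\R)$
\begin{equation}\label{local}
\tr g^\e=0,\qquad\partial_\beta g^\e_{k\alpha}-\partial_\alpha g^\e_{k\beta}=r^\e_{k\alpha\beta},\qquad-\nabla\cdot(\mu^\e g^\e)+\nabla q^\e=h^\e,
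\end{equation}
where
\[
r^\e_{k\alpha\beta}=\partial_\beta v\,\partial_\alpha u^\e_k-\partial_\alpha v\,\partial_\beta u^\e_k,\qquad h^\e=vf-\mu^\e(\nabla u^\e)\nabla v+p^\e\nabla v.
\]
The fields $g^\e,q^\e,r^\e,h^\e$ are supported in $\Omega$, and by \eqref{bound} they are bounded in $L^2$.

\paragraph{Step 2. Folding.}
Put $G^\e=P_\e g^\e$ and $Q^\e=P_\e q^\e$. Apply $P_\e$ to \eqref{local}, using \eqref{deriv} and $P_\e(\mu^\e g^\e)=\mu G^\e$. This gives, on $\T$,
\begin{equation}\label{folded}
\tr G^\e=0,\qquad\partial_\beta G^\e_{k\alpha}-\partial_\alpha G^\e_{k\beta}=\e P_\e r^\e_{k\alpha\beta},\qquad-\nabla\cdot(\mu G^\e)+\nabla Q^\e=\e P_\e h^\e.
\end{equation}
By Proposition \ref{propfold}, the fields $G^\e,Q^\e,P_\e r^\e,P_\e h^\e$ are bounded in $L^2(\T)$, and
\begin{equation}\label{means}
\av{G^\e}=\int_\Omega v\,\nabla u^\e\,dx,\qquad\av{\mu G^\e}=\int_\Omega v\,\mu^\e\nabla u^\e\,dx.
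\end{equation}

\paragraph{Step 3. Passage to the limit.}
Along a further subsequence, $(G^\e,Q^\e)\rightharpoonup(G,Q)$ weakly in $L^2(\T)$. Since $\mu$ is bounded and independent of $\e$, we also have $\mu G^\e\rightharpoonup\mu G$. The right-hand sides in \eqref{folded} tend to zero in $L^2(\T)$, so $(G,Q)$ satisfies \eqref{firstorder}. Proposition \ref{propcell} and \eqref{means} yield
\[
\int_\Omega v\,\sigma\,dx=\av{\mu G}=A^*\av G=\int_\Omega v\,A^*\nabla u\,dx.
\]
The further subsequence may depend on $v$, but $\sigma$ and $u$ do not. As $v$ is arbitrary, $\sigma=A^*\nabla u$. Theorem \ref{main} is proved.\hfill$\blacksquare$

\paragraph{Case of the symmetrized gradient.}
Write $M^s=\frac12(M+M^t)$. For $w$ in $V$ or in $W$, integration by parts gives $2\int|E(w)|^2=\int|\nabla w|^2$. Hence \eqref{elast} is well posed and satisfies \eqref{bound}. For the same reason, there is a unique $\widetilde\chi_M\in W$ with
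\[
\av{\mu(M^s+E(\widetilde\chi_M)):E(\psi)}=0\qquad\text{for all }\psi\in W.
\]
As in \eqref{Astar}, we have $A_s^*M=\av{\mu(M^s+E(\widetilde\chi_M))}$ and $A_s^*M:M\ge\mu_0|M^s|^2$, so the homogenized problem has at most one solution.

Now repeat Steps 1--3 with $g^\e=v\nabla u_s^\e$, $q^\e=vp_s^\e$, and $\sigma$ the weak limit of $\mu^\e E(u_s^\e)$. The first two equations in \eqref{local} are unchanged. The third becomes
\[
-\nabla\cdot\big(\mu^\e(g^\e)^s\big)+\nabla q^\e=vf-\mu^\e E(u_s^\e)\nabla v+p_s^\e\nabla v.
\]
As in Proposition \ref{propcell}, the limit of the folded fields has the form $G=M+\nabla w$ with $M=\av G$ and $w\in W$. It satisfies $-\nabla\cdot(\mu G^s)+\nabla Q=0$, so $\av{\mu G^s:E(\psi)}=0$ for all $\psi\in W$. Thus $w=\widetilde\chi_M$ and $\av{\mu G^s}=A_s^*\av G$. If $u_s$ is the weak limit of $u_s^\e$, this says that $\int_\Omega v\sigma\,dx=\int_\Omega vA_s^*\nabla u_s\,dx$ for every $v$. Therefore $\sigma=A_s^*\nabla u_s$, as required.

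\begin{remark}
The corrector is never evaluated at $x/\e$, and the cell pressure $\pi^k_\alpha$ is never used. Apart from the definition of $A^*$, the cell problem enters only through the uniqueness of its solution. No strong convergence of $u^\e$ is used, and $\mu$ is never differentiated.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} G.~Allaire. Homogenization and two-scale convergence. \emph{SIAM J. Math. Anal.}, 23:1482--1518, 1992.

\bibitem{ACFO} G.~Allaire, C.~Conca, L.~Friz, and J.~H. Ortega. On Bloch waves for the Stokes equations. \emph{Discrete Contin. Dyn. Syst. Ser. B}, 7:1--28, 2007.

\bibitem{AGV} G.~Allaire, T.~Ghosh, and M.~Vanninathan. Homogenization of Stokes system using Bloch waves. arXiv:1608.07523, 2016.

\bibitem{AD} F.~Alouges and G.~Di~Fratta. Cell averaging two-scale convergence: applications to periodic homogenization. arXiv:1607.04872, 2016.

\bibitem{BLP} A.~Bensoussan, J.-L. Lions, and G.~Papanicolaou. \emph{Asymptotic Analysis for Periodic Structures}. North-Holland, Amsterdam, 1978.

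\bibitem{CDG} D.~Cioranescu, A.~Damlamian, and G.~Griso. Periodic unfolding and homogenization. \emph{C. R. Math. Acad. Sci. Paris}, 335:99--104, 2002.

\bibitem{CV} C.~Conca and M.~Vanninathan. Homogenization of periodic structures via Bloch decomposition. \emph{SIAM J. Appl. Math.}, 57:1639--1659, 1997.

\bibitem{GR} V.~Girault and P.-A. Raviart. \emph{Finite Element Methods for Navier--Stokes Equations}. Springer, Berlin, 1986.

\bibitem{GS} S.~Gu and Z.~Shen. Homogenization of Stokes systems and uniform regularity estimates. arXiv:1501.03392, 2015.

\bibitem{JT} P.-E. Jabin and A.~E. Tzavaras. Kinetic decomposition for periodic homogenization problems. arXiv:math/0611625, 2006.

\bibitem{MT} F.~Murat and L.~Tartar. $H$-convergence. In \emph{Topics in the Mathematical Modelling of Composite Materials}, pages 21--43. Birkh\"auser, Boston, 1997.

\bibitem{N} G.~Nguetseng. A general convergence result for a functional related to the theory of homogenization. \emph{SIAM J. Math. Anal.}, 20:608--623, 1989.

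\bibitem{S} L.~Signing. Two-scale convergence of unsteady Stokes type equations. arXiv:1101.2781, 2011.

\bibitem{Wel} N.~Wellander. The two-scale Fourier transform approach to homogenization; periodic homogenization in Fourier space. \emph{Asymptot. Anal.}, 62:1--40, 2009.

\end{thebibliography}

\end{document}
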